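\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{L^2_{F^{-1}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\mathrm{var}_\theta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\begin{center}
\textbf{STRONG FRACTIONAL DIFFUSION LIMIT FOR A STOCHASTIC KINETIC EQUATION\\ UNDER AN INVARIANCE PRINCIPLE}
\end{center}
\begin{center}
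Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A kinetic equation with a heavy-tailed equilibrium and a fast random multiplicative term is known to converge, in a space of distributions, to a stochastic heat equation of fractional order $\alpha$, when the noise is a bounded, Lipschitz, exponentially mixing Markov process. We prove strong $L^2$ convergence of the distribution function, uniformly in time outside the initial layer, under much weaker hypotheses. For a stationary square integrable noise, an invariance principle in the H\"older space of exponent $\beta$ is sufficient if $\beta>\alpha/2$, and is not sufficient if $\beta\le\alpha/2$. Under Gordin's condition, the noise need only be bounded and measurable in space, and its time scale is arbitrary. General reversible scattering operators are treated as well.
\end{abstract}

\section{Introduction}

This article concerns the limit $\eps\to0$ in the kinetic equation
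\begin{equation}\label{eq}
\partial_tf^\eps+\frac{\eps}{\theta}\,v\cdot\nabla_xf^\eps=\frac1\theta Lf^\eps+\dot\zeta^\eps f^\eps\quad\text{in }\R^+_t\times\R^d_x\times\R^d_v,\qquad f^\eps(0)=f^\eps_0 .
\end{equation}
Here $\theta=\theta(\eps)$ is the mean time between collisions, $L$ is a scattering operator with equilibrium $F$ (Section \ref{coll}), and $\dot\zeta^\eps$ is the time derivative of a random function $\zeta^\eps(t,x)$. Typically $m$ is a stationary process, $\delta=\delta(\eps)\to0$, and
\begin{equation}\label{zeta}
\zeta^\eps(t,x)=\delta\int_0^{t/\delta^2}m(s,x)\,\dd s .
\end{equation}
The unknown describes particles which fly freely, are scattered by $L$, and are created or absorbed at the rate $\dot\zeta^\eps$. The model case is
\begin{equation}\label{model}
Lf=F\int f\,\dd v-f,\qquad F(v)\underset{|v|\to\infty}{\sim}\kappa_0|v|^{-d-\alpha},\qquad \theta=\delta^2=\eps^\alpha,\qquad 0<\alpha<2 .
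\end{equation}

Without noise, the density $\rho^\eps=\int f^\eps\dd v$ tends to the solution of a fractional heat equation, as shown by Mellet, Mischler and Mouhot \cite{MMM} and Mellet \cite{mellet}. With noise, De Moor \cite{DM} proved in the case \eqref{model} that $\rho^\eps$ converges in law to the solution of the Stratonovich equation
$$\dd\rho=-\kappa(-\Delta)^{\alpha/2}\rho\,\dd t+\rho\circ\dd W,$$
in $C([0,T];S^{-\eta})$, where $S^{-\eta}$ is a Hermite--Sobolev space of negative order. There $m$ is a Markov process with an absolutely convergent expansion in $W^{1,\infty}$. It is bounded in that space, mixes exponentially fast in supremum norm, and its generator obeys several further bounds. To our knowledge this remains the best result in the fractional regime. It extends the work of Debussche and Vovelle \cite{DV} on classical diffusion with bounded velocities. In the latter setting, on the torus, Rakotonirina-Ricquebourg \cite{RR} has allowed unbounded smooth Markov processes and obtained convergence in $L^2_{t,x}$, and Br\'ehier and Rakotonirina-Ricquebourg \cite{BR} have treated independent time scales in an averaging regime. All these works use perturbed test functions.

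The hypotheses of \cite{DM,DV,RR} force $\zeta^\eps$ to converge in law. Some such assumption is unavoidable: if $\zeta^\eps$ does not depend on $x$, then $f^\eps$ is $e^{\zeta^\eps}$ times the noiseless solution. The natural question is whether this invariance principle is enough by itself. In the case \eqref{model} our answer is the following.
\begin{itemize}
\item Let $m$ be stationary and square integrable in $C^{0,\beta}$, and let $\zeta^\eps$ converge in law in $C([0,T];C^{0,\beta})$. If $\beta>\alpha/2$, the fluid limit holds, with no Markov, mixing or boundedness assumption (Theorem \ref{thmIP}).
\item This is false for $\beta\le\alpha/2$, even if $m$ is ergodic, smooth and bounded (Theorem \ref{thmC}).
\item Under Gordin's projective condition the threshold disappears. The noise may be merely bounded and measurable in $x$, and $\delta$ may be unrelated to $\eps$ (Theorem \ref{thmG}). This statement contains the theorem of \cite{DM}.
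\end{itemize}
In the positive results, $f^\eps$ itself converges strongly in $\LL$, uniformly in time outside the initial layer. They extend to general reversible scattering operators, and to the critical and classical regimes $\alpha=2$.

The core of the proof is a deterministic $L^2$ bound, uniform in $\eps$, for a corrected exponential transform of $f^\eps$. The transform goes back to Doss \cite{doss} and Sussmann \cite{suss}, and the symmetrisation of the weighted energy to Davies \cite{davies}. The corrector solves a damped transport equation, like the auxiliary functions of \cite{mellet,DM}, and the energy estimate is closed by an averaging lemma in the spirit of \cite{GLPS}. Theorem \ref{thmG} uses Gordin's martingale approximation \cite{gordin} along each particle trajectory. The counterexample exploits the drift created by fast oscillations, a classical phenomenon for Wong--Zakai approximations \cite{suss2}.

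For the noiseless problem, let us also mention the quantitative results of Bouin and Mouhot \cite{BM} and of Ca\~nizo, Mischler and Tassi \cite{CMT}. We claim no novelty for that problem, and prove the form we need in Appendix A.

\section{Preliminaries and main results}

\subsection{Notations}
The time $T>0$ is fixed. We work with $h=f/F$. The map $f\mapsto h$ is an isometry from $\LL=L^2(\dd x\,F^{-1}\dd v)$ onto $H=L^2(\dd x\,F\dd v)$, whose norm and scalar product are written $\|\cdot\|$ and $(\cdot,\cdot)$. We view $L^2_x=L^2(\R^d)$ as a subspace of $H$ and set $\langle h\rangle=\int hF\,\dd v$, so that $\rho^\eps=\langle h^\eps\rangle$. The Fourier transform is unitary.

For $\eta>0$, $S^{-\eta}$ is the dual of the domain of $(-\Delta+|x|^2)^{\eta/2}$. We only use that $L^2_x$ embeds compactly in it. For $0<\beta\le1$, $C^{0,\beta}$ is the space of bounded $\beta$-H\"older functions, with norm $|\cdot|_\beta$. Finally, $Y$ is the space of $C^1$ functions with
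$$|\phi|_Y=\|\phi\|_\infty+\|(1+|x|^2)\nabla\phi\|_\infty<\infty .$$

\subsection{The collision operator and the scaling}\label{coll}
Let $F>0$ be an even probability density and $\nu>0$ an even collision frequency, normalised so that $\mu=\nu F\,\dd v$ is a probability measure. We put
$$\bar h=\int h\,\dd\mu,\qquad h^\perp=h-\bar h,\qquad H_\mu=L^2(\dd x\,\dd\mu),$$
and write $\|\cdot\|_\mu$ for the norm of $H_\mu$. A prime denotes evaluation at $v'$. The collision operator is
$$L(hF)=\nu F\,(Ph-h),\qquad Ph(v)=\int p(v,v')h'\,\dd\mu',$$
where $p\ge0$ is symmetric, $P1=1$, and, for some $c_0>0$ and all $h\in L^2(\mu)$,
\begin{equation}\label{gap}
\sup_v\int p(v,v')^2\,\dd\mu'<\infty,\qquad \frac12\iint p\,|h-h'|^2\,\dd\mu\,\dd\mu'\ge c_0\int|h^\perp|^2\dd\mu .
\end{equation}
Let $\ell=v/\nu(v)$ and
$$\lambda(\xi)=\int\frac{(\xi\cdot\ell)^2}{1+(\xi\cdot\ell)^2}\,\dd\mu=\int\!\!\int_0^\infty e^{-s}\big(1-\cos(s\,\xi\cdot\ell)\big)\,\dd s\,\dd\mu .$$
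We assume that, as $\eps\to0$,
\begin{equation}\label{symbol}
\theta^{-1}\lambda(\eps\xi)\to\psi(\xi)\quad\text{locally uniformly},
\end{equation}
where $\psi$ is positive outside $0$ and homogeneous of degree $\alpha\in(0,2]$. We also assume that
\begin{equation}\label{either}
\text{either }\ \eps^2=o(\theta),\qquad\text{or }\ p(-v,v')=p(v,v').
\end{equation}

\noindent\textbf{Examples.} In the case \eqref{model}, $\nu=p=1$, and the substitution $w=\eps|\xi|v$ gives $\psi(\xi)=\kappa|\xi|^\alpha$, where
$$\kappa=\kappa_0\int\frac{w_1^2}{1+w_1^2}\frac{\dd w}{|w|^{d+\alpha}}$$
is the constant of \cite{MMM,DM}. More generally, \eqref{gap} holds for the micro-reversible cross-sections satisfying assumption (B3) of \cite{MMM}. If $F\sim\kappa_0|v|^{-d-a}$, $\nu\sim\nu_0|v|^q$ with $q<\min(a,2-a)$, and $1/\nu$ is locally bounded, then \eqref{symbol} holds with $\alpha=(a-q)/(1-q)$ and $\theta=\eps^\alpha$. The value $\alpha=2$ occurs for $\nu=1$, $a=2$ and $\theta=\eps^2|\log\eps|$, and for $\int|\ell|^2\dd\mu<\infty$ and $\theta=\eps^2$.

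\subsection{The random perturbation}
We use one of two functional settings.
\begin{enumerate}
\item[(a)] $\inf\nu>0$ and $E=C^{0,\beta}$, where $\alpha/2<\beta\le1$ if $\alpha<2$, and $\beta=1$ if $\alpha=2$.
\item[(b)] $\nu$ is arbitrary, $E=Y$ and $\beta=1$.
\end{enumerate}
Let $\mathcal C$ be the space of $\zeta\in C([0,T];E)$ with $\zeta(0)=0$. A path $\zeta\in\mathcal C$ is \emph{regular} if it is the primitive of some $\dot\zeta\in L^1(0,T;E)$. For such a path we set
$$\var(\zeta)=\sup_{t}\int_t^{(t+\theta)\wedge T}|\dot\zeta(s)|_E\,\dd s\ \text{ in setting (a)},\qquad \var(\zeta)=0\ \text{ in setting (b)}.$$
Our first hypothesis on the noise is the invariance principle.

\medskip\noindent\textbf{(IP)} \emph{The $\zeta^\eps$ are random regular paths with values in a fixed closed separable subspace of $E$. They converge in law in $\mathcal C$ to some $\zeta$, and $\var(\zeta^\eps)\to0$ in probability.}

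\medskip\noindent\textbf{Remark.} The last condition is void in setting (b). In setting (a) it is automatic if $\zeta^\eps$ is given by \eqref{zeta}, with $\delta^2\ge\theta$, $m$ stationary and $\E|m(0)|_\beta^2<\infty$. Indeed,
$$\var(\zeta^\eps)\le2\delta\max_{j\le T/\delta^2}\int_j^{j+1}|m(s)|_\beta\,\dd s,$$
and the maximum of $n$ identically distributed square integrable variables is $o(\sqrt n)$ in $L^2$.

\medskip The alternative hypothesis is Gordin's condition, uniformly in $x$.

\medskip\noindent\textbf{(G)} \emph{The path $\zeta^\eps$ is given by \eqref{zeta}, with any $\delta(\eps)\to0$ and $m(t,x)=m_0(x)\circ\tau_t$. Here $(\tau_t)_{t\in\R}$ is a measurable, ergodic, probability preserving flow, $\cF_t=\tau_t^{-1}\cF_0$ is a filtration, and $m_0$ is $\mathcal B(\R^d)\otimes\cF_0$-measurable. There is a measurable process $(\gamma_t)_{t\ge0}$ such that $\sup_x|m_0(x)|\le\gamma_0$ and}
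$$\big|\E[m(t,x)\,|\,\cF_0]\big|\le\gamma_t\ \text{ a.s. for each }(t,x),\qquad \|\gamma_0\|_{L^2(\Omega)}+\int_0^\infty\|\gamma_t\|_{L^2(\Omega)}\,\dd t<\infty .$$

\noindent\textbf{Remark.} The process of \cite{DM}, in its two-sided stationary realisation, satisfies (G) with $\gamma_t=Ce^{-ct}$. To see this, apply the exponential mixing assumed there to the bounded centred observable $n\mapsto n(x)$.

\subsection{Resolution of the kinetic equation}
With $\cD=\theta\partial_t+\eps v\cdot\nabla_x$, equation \eqref{eq} for a given path $\zeta$ becomes
\begin{equation}\label{eqh}
\cD h=\nu(Ph-h)+\theta\dot\zeta h,\qquad h(0)=h_0 .
\end{equation}
Let $(X_t,V_t)_{t\geq0}$ be the Markov process in which $\dot X=\eps V/\theta$ and $V$ jumps at rate $\nu(V)/\theta$ to a velocity of law $p(V,v')\,\dd\mu'$. Its jump chain is reversible for the probability $\mu$, so there is no explosion, and the measure $\dd x\,F\dd v$ is invariant. Let $\bP^\eps$ be the $\sigma$-finite law of the process started from this measure, and put
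$$A_t=\int_0^t\dot\zeta(s,X_s)\,\dd s .$$

\begin{prop}\label{wp}
Let $\dot\zeta$ be measurable, with $\sup_x|\dot\zeta|$ dominated by a function of $L^1(0,T)$, and let $h_0\in H$. Then \eqref{eqh}, integrated along characteristics, has a unique solution $h=h^\eps[\zeta]$ in $C([0,T];H)\cap L^2(0,T;H_\mu)$. For $g\in H$,
\begin{equation}\label{FK}
(h(t),g)=\int h_0(X_0,V_0)\,e^{A_t}\,g(X_t,V_t)\,\dd\bP^\eps .
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal T(t,s)$ be the propagator of $\cD h=(\theta\dot\zeta-\nu)h$. For fixed $v$, its norm on $L^2_x$ is at most $Ce^{-\nu(t-s)/\theta}$. The equation to be solved is
\begin{equation}\label{mild}
h(t)=\mathcal T(t,0)h_0+\frac\nu\theta\int_0^t\mathcal T(t,s)Ph(s)\,\dd s .
\end{equation}
The first term lies in $L^2(0,T;H_\mu)$. By \eqref{gap}, $\|Ph(\cdot,v)\|_{L^2_x}\le C\|h\|_\mu$ for all $v$. By Young's inequality, the integral operator therefore has norm at most $C\|\nu/(\nu+z\theta)\|_{L^2(\mu)}$ on $L^2((0,T),e^{-2zt}\dd t;H_\mu)$, and this is less than $1$ for large $z$. Existence and uniqueness follow. For each $v$ the integral term is continuous in $L^2_x$ and bounded by $C(\nu/\theta)^{1/2}$, so $h\in C([0,T];H)$. The $n$-th term of the Neumann series is the contribution to \eqref{FK} of the trajectories with $n$ collisions.
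\end{proof}

If $\zeta_1,\zeta_2$ have exponents $A^1,A^2$, then \eqref{FK}, the Cauchy--Schwarz inequality and invariance give
\begin{equation}\label{FK2}
\|h^\eps[\zeta](t)\|^2\le\int h_0^2\,e^{2A_t}\dd\bP^\eps,\qquad
\|h^\eps[\zeta_1](t)-h^\eps[\zeta_2](t)\|^2\le\int h_0^2\,\big|e^{A^1_t}-e^{A^2_t}\big|^2\dd\bP^\eps ,
\end{equation}
where $h_0$ is evaluated at $(X_0,V_0)$. In particular, for $\zeta=0$ we obtain a contraction semigroup $S^\eps(t)$ on $H$.

\subsection{The limit equation}
By \eqref{symbol} and the second expression of $\lambda$, the function $\psi$ is the symbol of a symmetric L\'evy process. Let $S(t)=e^{-t\psi(D)}$ be its semigroup, and fix $\rho_0\in L^2_x$. For a regular path $\zeta$, we denote by $\Phi(\zeta)$ the solution in $C([0,T];L^2_x)$ of
$$\rho(t)=S(t)\rho_0+\int_0^tS(t-s)\dot\zeta(s)\rho(s)\,\dd s .$$
Let $\bP$ be the law of the L\'evy process started from Lebesgue measure. Expanding both sides in powers of $\zeta$ gives
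\begin{equation}\label{FKlim}
(\Phi(\zeta)(t),\varphi)=\int\rho_0(X_0)\,e^{A_t}\varphi(X_t)\,\dd\bP,\qquad\varphi\in L^2_x .
\end{equation}
Next, let $\sigma=(\sigma_j):\R^d\to l^2(\N)$ be bounded and measurable. Put $k(x,y)=\sum_j\sigma_j(x)\sigma_j(y)$ and $W=\sum_j\sigma_jB_j$, with independent Brownian motions $B_j$. The equation $\dd\rho=-\psi(D)\rho\,\dd t+\rho\circ\dd W$ is understood in It\^o form:
\begin{equation}\label{spde}
\dd\rho=-\psi(D)\rho\,\dd t+\tfrac12k(x,x)\rho\,\dd t+\sum_j\sigma_j\rho\,\dd B_j,\qquad\rho(0)=\rho_0 .
\end{equation}
Its coefficients are bounded linear maps and $S$ is a contraction semigroup. Hence it has a unique adapted mild solution with bounded second moments, and this solution lies in $L^2(\Omega;C([0,T];L^2_x))$ \cite[Theorems 6.10 and 7.4]{DPZ}.

\subsection{Main results}
The data $h^\eps_0=f^\eps_0/F$ are deterministic, and we assume that
\begin{equation}\label{data}
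\sup_\eps\|h^\eps_0\|<\infty,\qquad\langle h^\eps_0\rangle\to\rho_0\ \text{ in }L^2_x,\qquad\lim_{\eta\to0}\limsup_{\eps\to0}\|\one_{\{\nu<\eta\}}h^\eps_0\|=0 .
\end{equation}
When $\inf\nu>0$, the last condition is void and \eqref{data} is the assumption of \cite{DM}. We write $h^\eps=f^\eps/F$, and call $I^\eps(t)=S^\eps(t)(h_0^\eps-\rho_0)$ the \emph{initial layer}. It does not involve the noise. Assumptions \eqref{gap}--\eqref{either} and \eqref{data} are in force throughout.

\begin{theorem}\label{thmIP}
In setting (a) or (b), $\Phi$ extends uniquely to a locally Lipschitz map from $\mathcal C$ to $C([0,T];L^2_x)$. Under {\rm(IP)},
$$h^\eps-I^\eps\to\Phi(\zeta)\quad\text{in law in }C([0,T];H).$$
If $\zeta$ is a Wiener process $W$ in $E$, then $\Phi(\zeta)$ is the solution of \eqref{spde}.
\end{theorem}

The limit $\zeta$ can be any continuous process in $E$, for instance a fractional Brownian motion of any Hurst index.

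\begin{theorem}\label{thmG}
Assume {\rm(G)}, with $\nu$ arbitrary. Then $k(x,y)=\int_\R\E[m(0,x)m(t,y)]\,\dd t$ has the form required in \eqref{spde}, and $h^\eps-I^\eps$ converges in law in $C([0,T];H)$ to the solution of \eqref{spde}.
\end{theorem}

Together with Proposition \ref{det} below, which describes $I^\eps$, these theorems give the following.

\begin{cor}
In either theorem, let $\rho$ be the limit. The following convergences hold in law.
\begin{enumerate}
\item[(i)] $f^\eps\to\rho F$ in $C([t_*,T];\LL)$ for every $t_*>0$, and for $t_*=0$ if $f_0^\eps\to\rho_0F$ in $\LL$.
\item[(ii)] $\rho^\eps\to\rho$ in $C([0,T];S^{-\eta})$ for every $\eta>0$, and in $C([0,T];L^2_x)$ if $f^\eps_0$ converges in $\LL$.
\end{enumerate}
\end{cor}

The exponent in setting (a) cannot be lowered, and the endpoint is excluded.

\begin{theorem}\label{thmC}
Consider the model \eqref{model}, with $T=1$. There exist a nonnegative Schwartz function $\varphi$, a sequence $\eps_n\to0$, and a centred, stationary, ergodic process $m$ with the following properties. The process is smooth in $(t,x)$, and $m$ and each of its derivatives are bounded by deterministic constants. For $f_0^\eps=\varphi F$, almost surely,
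$$\zeta^\eps\underset{\eps\to0}{\longrightarrow}0\ \text{ in }C([0,1];C^{0,\alpha/2}),\qquad\text{but}\qquad(\rho^{\eps_n}(1),\varphi)\to+\infty .$$
\end{theorem}

\noindent\textbf{Remark.} Thus $\rho^\eps(1)$ is not even tight as a distribution. To obtain an example in which the limit of $\zeta^\eps$ is a nonzero Wiener process, add to $m$ an independent telegraph process, constant in $x$. This only multiplies $\rho^\eps(1)$ by the exponential of a tight variable.

\medskip\noindent\textbf{Notation.} From now on $\eps$ is small, and in particular $\theta\le1$. The sign $\lesssim$ hides constants which may depend on $d,T,F,\nu,p,\beta$, the function $\theta(\cdot)$, the bound in \eqref{data} and the norms of $\gamma$ in (G). They never depend on $\eps$ or on the path $\zeta$.

\section{The corrections}

\subsection{Formal derivation}
Multiplication by a function of $(t,x)$ commutes with $P$. The substitution $g=e^{-\zeta}h$ therefore removes $\dot\zeta$ from \eqref{eqh}, but it creates the unbounded potential $-\eps v\cdot\nabla\zeta$. We use instead the weight $e^{-\zeta-r}$, where
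$$(\cD+\nu)r=-\eps v\cdot\nabla\zeta .$$
The potential then becomes $\nu r$. The corrector $r$ compares the values of $\zeta$ at the two ends of a free flight, so its size should be
$$\varpi(v)=\min(1,\eps|\ell|)^\beta .$$
In the energy, the terms quadratic in $r$ will be harmless if $\int\varpi^2\dd\mu\lesssim\theta$. This is where $\beta>\alpha/2$ enters. The linear term will be handled by the symmetry $v\mapsto-v$ and the regularity of velocity averages.

\subsection{Preliminaries on the deterministic problem}
For $a\in L^2_x$ we put
$$\cE_v(a)=\int\frac{(\eps\xi\cdot\ell)^2}{1+(\eps\xi\cdot\ell)^2}|\hat a|^2\dd\xi,\qquad\cE(a)=\int\cE_v(a)\,\dd\mu=\int\lambda(\eps\xi)|\hat a|^2\dd\xi .$$
Restricting the identity $\bar g=g-g^\perp$ to a set $\{\nu\ge\eta\}$ of positive measure shows that
\begin{equation}\label{mean}
\|\bar g\|\lesssim\|g\|+\|g^\perp\|_\mu .
\end{equation}
The next three statements are proved in Appendix A.

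\begin{lemma}\label{tail}
If $\beta=1$ or $\alpha/2<\beta<1$, then $\int\varpi^2\dd\mu\lesssim\theta$.
\end{lemma}

\begin{lemma}\label{aver}
Let $J=[t_0,t_1]$, and let $g\in C(J;H)\cap L^2(J;H_\mu)$ solve $\cD g=\nu G$ with $G\in L^2(J;H_\mu)$. Then $\frac\theta2\frac{\dd}{\dd t}\|g\|^2=\iint Gg\,\dd\mu\,\dd x$, and
$$\int_J\cE(\bar g)\,\dd t\le2\int_J\big(\|g^\perp\|_\mu^2+\|G\|_\mu^2\big)\dd t+2\theta\big(\|g(t_0)\|^2+\|g(t_1)\|^2\big).$$
\end{lemma}

\begin{prop}\label{det}
For every $\varphi\in L^2_x$,
$$\sup_{t\le T}\|S^\eps(t)\varphi-S(t)\varphi\|\to0,\qquad\sup_{t\le T}|(I^\eps(t),\varphi)|\to0 .$$
Moreover, $\|I^\eps(t)\|$ is nonincreasing in $t$ and tends to $0$ for each $t>0$. If $h^\eps_0$ converges in $H$, then $\sup_{t\le T}\|\langle I^\eps(t)\rangle\|\to0$.
\end{prop}

\subsection{The corrector $r$}
For a regular path and $J=[t_0,t_1]\subset[0,T]$, define the seminorm
$$[\zeta]_J=\sup_{t\in J}|\zeta(t)-\zeta(t_0)|_E+\var(\zeta).$$
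When working on $J$, we subtract $\zeta(t_0)$ from $\zeta$, which does not affect \eqref{eqh}, and we set $\zeta=0$ for $t<t_0$. For $t\in J$, let
$$\phi_s=\Big(\zeta+\frac\theta\nu\dot\zeta\Big)\Big(t-\frac{\theta s}\nu,\cdot\Big),\qquad w(t,x,v)=\int_0^\infty e^{-s}\phi_s(x-\eps s\ell)\,\dd s,\qquad r=w-\zeta .$$
The function $\phi_s$ depends on $v$ only through $\nu(v)$, so it is even in $v$. By construction, $(\cD+\nu)w=\nu\zeta+\theta\dot\zeta$ along characteristics, that is,
\begin{equation}\label{eqw}
\cD w=\theta\dot\zeta-\nu r .
\end{equation}

\begin{prop}\label{corr}
Let $K=[\zeta]_J$. In setting (a) or (b), for $t\in J$ and $a\in L^2_x$,
\begin{equation}\label{rbounds}
|r|\lesssim K\varpi(v),\qquad\Big|\iint r\,a^2\,\dd\mu\,\dd x\Big|\lesssim K\big(\theta\|a\|^2+\cE(a)\big).
\end{equation}
\end{prop}
\begin{proof}
Write $y=\eps s\ell$. Plancherel's formula gives $\|a(\cdot+y)-a\|^2\lesssim(1+s)^2\cE_v(a)$, and hence
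\begin{equation}\label{incr}
\|a^2(\cdot+y)-a^2\|_{L^1_x}\lesssim(1+s)\|a\|\,\cE_v(a)^{1/2}.
\end{equation}
Since $\mu$ is even, the second bound in \eqref{rbounds} follows from Lemma \ref{tail} once we show that
\begin{equation}\label{sym}
\Big|\int\big(r(t,x,v)+r(t,x,-v)\big)a^2\,\dd x\Big|\lesssim K\big(\varpi^2\|a\|^2+\cE_v(a)\big).
\end{equation}

\emph{Setting (a).} An integration by parts gives $\zeta(t,x)=\int_0^\infty e^{-s}\phi_s(x)\,\dd s$, so that
$$r=\int_0^\infty e^{-s}\big(\phi_s(x-y)-\phi_s(x)\big)\dd s .$$
A time interval of length $\theta/\nu$ is covered by at most $1+1/\inf\nu$ intervals of length $\theta$. Thus $\int_j^{j+1}|\phi_s|_\beta\,\dd s\lesssim K$ for each $j\ge0$. Since $|\phi_s(x\pm y)-\phi_s(x)|\lesssim(1+s)\varpi|\phi_s|_\beta$, we get $|r|\lesssim K\varpi$. Furthermore,
$$\int\big(\phi_s(x+y)+\phi_s(x-y)-2\phi_s(x)\big)a^2\dd x=-\int\big(\phi_s(x+y)-\phi_s(x)\big)\big(a^2(x+y)-a^2(x)\big)\dd x .$$
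By \eqref{incr}, the left side of \eqref{sym} is $\lesssim K\varpi\|a\|\cE_v(a)^{1/2}$, which is enough.

\emph{Setting (b).} Differentiating $e^{-s}\zeta(t-\theta s/\nu,x-\eps s\ell)$ in $s$ gives
$$r=-\int_0^\infty e^{-s}\,\eps\ell\cdot\nabla\zeta(t-\theta s/\nu,x-y)\,\dd s .$$
Hence $|r|\le K\eps|\ell|$. Also $|r|\le\pi K$, because the integral of $(1+|x|^2)^{-1}$ over any line is at most $\pi$. So $|r|\lesssim K\varpi$. If $\eps|\ell|\ge1$, then $\varpi=1$ and \eqref{sym} follows at once. If $\eps|\ell|<1$, the integral in \eqref{sym} equals
$$-\int_0^\infty e^{-s}\int\eps\ell\cdot\nabla\zeta(t-\theta s/\nu,x)\big(a^2(x+y)-a^2(x-y)\big)\dd x\,\dd s,$$
and \eqref{incr} again bounds it by a constant times $K\varpi\|a\|\cE_v(a)^{1/2}$.
\end{proof}

\section{Uniform bound in $\LL$}

\begin{prop}\label{bound}
In setting (a) or (b), there are constants $c_*>0$ and $C_*\ge1$, independent of $\eps$, with the following property. If $\zeta$ is regular and $[\zeta]_J\le c_*$, then every solution of \eqref{eqh} satisfies
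$$\sup_{t\in J}\|h(t)\|\le C_*\|h(t_0)\| .$$
\end{prop}
\begin{proof}
Let $K=[\zeta]_J$ be small enough that $|w|,|r|\le1$, and set $g=e^{-w}h$. By \eqref{eqw},
$$\cD g=\nu G,\qquad G=e^{-r}P(e^rg)-g+rg .$$
The symmetry of $p$ gives, for fixed $(t,x)$,
\begin{equation}\label{energy}
\int Gg\,\dd\mu=-\frac12\iint p\,(g-g')^2\dd\mu\,\dd\mu'+\iint p\,\big(\cosh(r-r')-1\big)gg'\,\dd\mu\,\dd\mu'+\int rg^2\dd\mu .
\end{equation}
Put $Q=\theta\bar g^2+\int|g^\perp|^2\dd\mu$. We use $g^2\le2\bar g^2+2|g^\perp|^2$, $P1=1$, the bound $|r|\lesssim K\varpi$ and Lemma \ref{tail} to obtain
\begin{equation}\label{quad}
\iint p\,(r^2+r'^2)\,g^2\,\dd\mu\,\dd\mu'\lesssim K^2Q .
\end{equation}
As $2|gg'|\le g^2+g'^2$, the second term of \eqref{energy} is $\lesssim K^2Q$. The third term equals
$$\bar g^2\int r\,\dd\mu+2\bar g\int rg^\perp\dd\mu+\int r|g^\perp|^2\dd\mu ,$$
and the last two pieces are $\lesssim KQ$. We integrate in $x$, apply Proposition \ref{corr} with $a=\bar g$, and use \eqref{gap} and \eqref{mean}. This gives
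\begin{equation}\label{diffineq}
\frac\theta2\frac{\dd}{\dd t}\|g\|^2+c_0\|g^\perp\|_\mu^2\le CK\big(\theta\|g\|^2+\|g^\perp\|_\mu^2+\cE(\bar g)\big).
\end{equation}

It remains to control $\cE(\bar g)$. We have
$$G=\int p\,(e^{r'-r}-1)g'\,\dd\mu'+(Pg^\perp-g^\perp)+rg .$$
Jensen's inequality, \eqref{quad} and \eqref{mean} yield $\|G\|_\mu^2\lesssim\theta\|g\|^2+\|g^\perp\|_\mu^2$. We integrate \eqref{diffineq} over $[t_0,t]$ and apply Lemma \ref{aver} on that interval:
$$\frac\theta2\|g(t)\|^2+c_0\int_{t_0}^t\|g^\perp\|_\mu^2\le\frac\theta2\|g(t_0)\|^2+C'K\Big(\int_{t_0}^t\big(\theta\|g\|^2+\|g^\perp\|^2_\mu\big)+\theta\|g(t_0)\|^2+\theta\|g(t)\|^2\Big).$$
If $C'K\le\min(c_0,1/4)$, it follows that $\|g(t)\|^2\le3\|g(t_0)\|^2+\int_{t_0}^t\|g\|^2$. Gronwall's lemma and $|w|\le1$ finish the proof.
\end{proof}

Positivity turns this bound into a Lipschitz estimate.

\begin{prop}\label{lip}
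Let $\zeta_1,\zeta_2$ be regular. Suppose that $[0,T]$ is divided into $n$ intervals $J$ with $[\zeta_1]_J\le c_*/2$, and that $[\zeta_2-\zeta_1]_{[0,T]}\le c_*/4$. Then, for a common datum $h_0$,
$$\sup_{t\le T}\|h^\eps[\zeta_2](t)-h^\eps[\zeta_1](t)\|\le8c_*^{-1}C_*^n\,[\zeta_2-\zeta_1]_{[0,T]}\,\|h_0\| .$$
\end{prop}
\begin{proof}
We may assume $\zeta_1\neq\zeta_2$. Let $R=c_*/(4[\zeta_2-\zeta_1]_{[0,T]})\ge1$, and let $h_\pm$ be the solutions with datum $|h_0|$ and paths $\zeta_1\pm R(\zeta_2-\zeta_1)$. For real $z$ we have $|e^z-1|\le(e^{Rz}+e^{-Rz})/R$. Hence \eqref{FK} gives, almost everywhere,
$$|h^\eps[\zeta_2]-h^\eps[\zeta_1]|\le(h_++h_-)/R .$$
Since $[\,\cdot\,]_J\le2[\,\cdot\,]_{[0,T]}$, both paths have seminorm at most $c_*$ on each $J$. Proposition \ref{bound}, applied $n$ times, gives $\|h_\pm(t)\|\le C_*^n\|h_0\|$.
\end{proof}

\section{Convergence}
This section proves Theorem \ref{thmIP}. Its main part is a deterministic statement.

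\begin{prop}\label{pathwise}
The map $\Phi$ has a unique locally Lipschitz extension to $\mathcal C$. If $\zeta^\eps$ are regular, $\zeta^\eps\to\zeta$ in $\mathcal C$ and $\var(\zeta^\eps)\to0$, then $h^\eps[\zeta^\eps]-I^\eps\to\Phi(\zeta)$ in $C([0,T];H)$.
\end{prop}
\begin{proof}
Suppose first that $\zeta^\eps=\zeta$ is a fixed regular path, and let $\rho=\Phi(\zeta)$. By Duhamel's formula, $u=h^\eps[\zeta]-I^\eps-\rho$ satisfies
$$u(t)=(S^\eps-S)(t)\rho_0+\int_0^t(S^\eps-S)(t-s)\dot\zeta\rho\,\dd s+\int_0^tS^\eps(t-s)\dot\zeta\,(I^\eps+u)\,\dd s .$$
By Proposition \ref{det} and dominated convergence, the terms which do not contain $u$ tend to $0$ uniformly in $t$. By Gronwall's lemma, so does $u$.

Now fix any $\zeta\in\mathcal C$. Divide $[0,T]$ into $n$ intervals on which $\zeta$ oscillates by at most $c_*/8$ in $E$. Let $\mathcal U$ be the ball of $\mathcal C$ with centre $\zeta$ and radius $c_*/16$. Proposition \ref{lip} applies to any regular $\zeta_1,\zeta_2\in\mathcal U$ with $\var(\zeta_i)\le c_*/16$, and gives
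\begin{equation}\label{loclip}
\sup_{t\le T}\|h^\eps[\zeta_1]-h^\eps[\zeta_2]\|\lesssim C_*^n\big(\|\zeta_1-\zeta_2\|_{\mathcal C}+\var(\zeta_1)+\var(\zeta_2)\big).
\end{equation}
For a fixed regular path, $\var\to0$ as $\eps\to0$. Letting $\eps\to0$ in \eqref{loclip} thus shows that $\Phi$ is Lipschitz on the regular paths of $\mathcal U$. Piecewise linear paths are dense in $\mathcal C$, so $\Phi$ extends as claimed.

Finally, take $\zeta_1=\zeta^\eps$ in \eqref{loclip}, and a fixed regular path $\zeta_2\in\mathcal U$. We obtain
$$\limsup_{\eps\to0}\sup_{t\le T}\|h^\eps[\zeta^\eps]-I^\eps-\Phi(\zeta)\|\lesssim C_*^n\|\zeta-\zeta_2\|_{\mathcal C},$$
and we let $\zeta_2\to\zeta$.
\end{proof}

Under (IP), the pair $(\zeta^\eps,\var(\zeta^\eps))$ converges in law to $(\zeta,0)$ in a separable space. Skorokhod's representation theorem \cite{bill} and Proposition \ref{pathwise} give the convergence stated in Theorem \ref{thmIP}.

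It remains to identify $\rho=\Phi(W)$ when $W=\sum_j\sigma_jB_j$ is a Wiener process in $E$. We use the Feynman--Kac formula in the customary way, see for example \cite{BC}. Let $W_n$ be the dyadic piecewise linear interpolations of $W$, so that $\Phi(W_n)\to\rho$ almost surely. For a fixed trajectory $X$,
$$\int_0^t\dot W_n(s,X_s)\,\dd s=\sum_j\int_0^T\sigma^n_j(s)\,\dd B_j(s),$$
where $\sigma^n$ is the orthogonal projection of $\one_{[0,t]}\sigma(X_\cdot)\in L^2(0,T;l^2)$ onto the dyadic step functions of level $n$. These centred Gaussian variables have variance at most $T\sup_xk(x,x)$, and converge in $L^2(\Omega)$ to
$$A_t=\sum_j\int_0^t\sigma_j(X_s)\,\dd B_j .$$
Their exponentials therefore converge in $L^2(\Omega)$, with bounds uniform in $X$. As $\rho_0(X_0)\varphi(X_t)\in L^1(\bP)$, formula \eqref{FKlim} holds for $\rho$ with this exponent. In particular $\rho$ is adapted and $\sup_t\E\|\rho(t)\|^2<\infty$. By It\^o's formula,
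$$e^{A_t}=1+\sum_j\int_0^te^{A_s}\sigma_j(X_s)\,\dd B_j+\frac12\int_0^te^{A_s}k(X_s,X_s)\,\dd s .$$
We insert this in \eqref{FKlim} and apply the stochastic Fubini theorem. In the integrands, the Markov property replaces $\varphi(X_t)$ by $S(t-s)\varphi(X_s)$. The result is the mild form of \eqref{spde}, tested against $\varphi$. This proves Theorem \ref{thmIP}.\qed

\section{Noise without spatial regularity}
We now prove Theorem \ref{thmG}, by approximating $m$ with smooth fields of finite rank. Take $\chi\in C_c^\infty(\R^d)$ with $\chi\ge0$ and $\sum_{i\in\mathbb Z^d}\chi(\cdot-i)=1$, and set
$$\pi_N\phi(x)=\sum_{|i|\le N^2}\chi(Nx-i)\,N^d\!\int\chi(Ny-i)\phi(y)\,\dd y .$$
This operator contracts the supremum norm. For bounded measurable $\phi$, real or $l^2$-valued, $\pi_N\phi\to\phi$ in $L^2_{\rm loc}$. The fields $m$, $\pi_Nm$ and $m-\pi_Nm$ all satisfy (G) with $2\gamma$ in place of $\gamma$. In this section $\|\cdot\|_2$ is the norm of $L^2(\Omega)$.

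\subsection{Estimates along one trajectory}
Let $n$ be one of these three fields, fix a continuous trajectory $X$, and put $n_s=n(s,X_{\delta^2s})$. The associated exponent is $A_t=\delta\int_0^{t/\delta^2}n_s\,\dd s$. Define
$$R_j=\int_j^\infty\E[n_s|\cF_j]\,\dd s,\qquad D_j=\int_j^{j+1}n_s\,\dd s+R_{j+1}-R_j,\qquad U_j=\int_j^{j+1}|n_s|\,\dd s+|R_j|+|R_{j+1}| .$$
Then $D_j$ is $\cF_{j+1}$-measurable, $\E[D_j|\cF_j]=0$, and almost surely $|D_j|\le U_j\le\Gamma_j$. Here $\Gamma_j=\Gamma_0\circ\tau_j$, and
$$\Gamma_0=2\int_0^1\gamma_0\circ\tau_s\,\dd s+2\int_0^\infty(\gamma_s+\gamma_s\circ\tau_1)\,\dd s\in L^2(\Omega).$$
The essential point is that $\Gamma_j$ does not depend on $X$. With $j(t)=\lfloor t/\delta^2\rfloor$, we have
\begin{equation}\label{mart}
\Big|A_t-\delta\sum_{j<j(t)}D_j\Big|\le\delta\,(U_0+U_{j(t)}).
\end{equation}
Doob's inequality therefore gives
\begin{equation}\label{doob}
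\E\sup_{s\le t}A_s^2\lesssim\delta^2\sum_{j\le j(t)}\E U_j^2\lesssim t+\delta^2 .
\end{equation}

Let $\Xi=\delta^2\sum_{j\le j(T)}(\Gamma_j^2+\E[\Gamma_j^2|\cF_j])$ and $\Omega_M=\{\Xi\le M\}$. This event does not depend on $X$ or $N$, and $\PP(\Omega_M^c)\lesssim1/M$. We claim that, for every $q>0$,
\begin{equation}\label{expo}
\E\Big[\one_{\Omega_M}\exp\big(q\sup_{t\le T}|A_t|\big)\Big]\le C_{q,M}.
\end{equation}
Indeed, $e^{z-z^2/2}\le1+z+z^2/2$ for all real $z$. So, as in \cite{BT}, for $b=\pm2q$ the sequence
$$\mathcal M_i=\exp\sum_{j<i}\Big(b\delta D_j-\frac{b^2\delta^2}2\big(D_j^2+\E[D_j^2|\cF_j]\big)\Big)$$
is a nonnegative supermartingale started at $1$. Thus $\PP(\sup\mathcal M>y)\le1/y$, and $\E\sup\mathcal M^{1/2}\le2$. On $\Omega_M$, \eqref{mart} gives $e^{bA_t}\le e^{b^2M/2+2|b|\sqrt M}\sup\mathcal M$, and \eqref{expo} follows.

Consider now two solutions $h_1,h_2$ with the same datum $h_0$, whose exponents $A^1,A^2$ satisfy \eqref{expo}. We combine \eqref{FK2} with $|e^a-e^b|^2\le|a-b|(e^a+e^b)^2$ and the Cauchy--Schwarz inequality on $\Omega$:
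\begin{equation}\label{stab}
\E\Big[\one_{\Omega_M}\sup_{t\le T}\|h_1-h_2\|^2\Big]\le C_M\int h_0^2\,\Big(\E\sup_{t\le T}|A^1_t-A^2_t|^2\Big)^{1/2}\dd\bP^\eps .
\end{equation}

\subsection{Removal of the initial layer}
Let $h_1$ solve the equation driven by $m$, with datum $h_0^\eps-\rho_0$. Let $h_2$ have the same datum, with the noise switched off on $[0,t_*]$. Its exponent $A_t-A_{t\wedge t_*}$ also satisfies \eqref{expo}. By \eqref{doob}, the right side of \eqref{stab} is $\lesssim C_M(t_*+\delta^2)^{1/2}$.

We have $h_2=I^\eps$ on $[0,t_*]$. Restarting at time $t_*$, and using \eqref{FK2} and \eqref{expo}, we find
$$\E\Big[\one_{\Omega_M}\sup_{t_*\le t\le T}\|h_2\|^2\Big]\le C_M\|I^\eps(t_*)\|^2 .$$
By Proposition \ref{det}, $\sup_{t\ge t_*}\|I^\eps(t)\|\to0$. Letting $\eps\to0$, then $t_*\to0$, then $M\to\infty$, we see that $\sup_{t\le T}\|h_1-I^\eps\|\to0$ in probability. By linearity, we may assume from now on that $h_0^\eps=\rho_0$.

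\subsection{Approximation of the noise}
Let $h^{\eps,N}$ be the solution driven by $\pi_Nm$, and let $z_N(x)=\|m_0(x)-\pi_Nm_0(x)\|_2$. These functions are uniformly bounded and tend to $0$ in $L^2_{\rm loc}$. For $n=m-\pi_Nm$ and $s\ge j$,
$$\|\E[n_s|\cF_j]\|_2\le\min\big(z_N(X_{\delta^2s}),\,2\|\gamma_{s-j}\|_2\big).$$
Hence, for $\Lambda\ge1$ and $\gamma^*(\Lambda)=\int_\Lambda^\infty\|\gamma_s\|_2\,\dd s$,
$$\|U_j\|_2\le3\int_j^{j+\Lambda+1}z_N(X_{\delta^2s})\,\dd s+4\gamma^*(\Lambda).$$
As soon as $\delta^2(\Lambda+1)\le1$, the first inequality in \eqref{doob} shows that the exponent of $n$ satisfies
$$\E\sup_{t\le T}A_t^2\lesssim\Lambda^2\int_0^{T+1}z_N(X_t)^2\dd t+\gamma^*(\Lambda)^2 .$$

Next, $\langle S^\eps(t)\varphi\rangle\to S(t)\varphi$ in $L^1_x$ for every nonnegative $\varphi\in L^1_x$. For $\varphi\in L^1_x\cap L^2_x$, this follows from Proposition \ref{det}, positivity, conservation of mass and Scheff\'e's lemma. The general case follows by density, since both evolutions contract $L^1$. Taking $\varphi=\rho_0^2$ gives
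$$\int\rho_0(X_0)^2z_N(X_t)^2\,\dd\bP^\eps\underset{\eps\to0}{\longrightarrow}\int z_N^2\,S(t)\rho_0^2\,\dd x\underset{N\to\infty}{\longrightarrow}0,$$
with bounds uniform in $t$, $\eps$ and $N$. We apply the Cauchy--Schwarz inequality for $\rho_0^2\,\dd\bP^\eps$ in \eqref{stab}, and take successively $\eps\to0$, $N\to\infty$, $\Lambda\to\infty$ and $M\to\infty$. For every $\eta>0$, we obtain
\begin{equation}\label{approx}
\lim_{N\to\infty}\limsup_{\eps\to0}\PP\Big(\sup_{t\le T}\|h^\eps-h^{\eps,N}\|>\eta\Big)=0 .
\end{equation}

\subsection{Identification of the limit}
Let $\sigma(x)\in L^2(\Omega)$ be the variable $D_0$ for $n=m$ and the constant trajectory $X\equiv x$. It is a bounded measurable function of $x$ with separable range, so we may regard it as $l^2$-valued. By (G), the covariances of $m$ are integrable in time. The asymptotic covariance of $\zeta^\eps(1,x)$ and $\zeta^\eps(1,y)$ is therefore $k(x,y)$. By \eqref{mart} it is also $\E[\sigma(x)\sigma(y)]$. So $k$ has the required form. By linearity, $\pi_Nm$ corresponds to $\pi_N\sigma$.

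We use Gordin's invariance principle in the following form \cite[Theorem VIII.3.79]{JS}. Let $y_t=y_0\circ\tau_t$ be real and adapted, with $y_0\in L^2(\Omega)$ and $\int_0^\infty\|\E[y_t|\cF_0]\|_2\,\dd t<\infty$. Then $\delta\int_0^{t/\delta^2}y_s\,\dd s$ converges in law, as a process, to a Brownian motion of variance $\int_\R\E[y_0y_s]\,\dd s$. The same holds in $\R^n$. Indeed, by \eqref{mart} any limit point is a continuous martingale, all linear combinations of its coordinates are Brownian motions, and L\'evy's characterisation applies.

The field $\pi_Nm$ takes values in a finite dimensional subspace of $Y$. It therefore satisfies (IP) in setting (b), with limit $\sum_j(\pi_N\sigma_j)B_j$, whatever the relation between $\delta$ and $\eps$. By Theorem \ref{thmIP}, $h^{\eps,N}$ converges in law to the solution $\rho^N$ of \eqref{spde} with $\pi_N\sigma$ in place of $\sigma$. Let $\rho$ be the solution for $\sigma$. The maximal inequality for stochastic convolutions \cite[Theorem 6.10]{DPZ} and Gronwall's lemma give
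$$\E\sup_{t\le T}\|\rho^N-\rho\|^2\lesssim\E\int_0^T\!\!\int|\pi_N\sigma-\sigma|_{l^2}^2\,\rho^2\,\dd x\,\dd t\underset{N\to\infty}{\longrightarrow}0 .$$
This convergence, \eqref{approx} and \cite[Theorem 3.2]{bill} prove Theorem \ref{thmG}.\qed

\section{Optimality of the exponent}
Here $\psi(\xi)=\kappa|\xi|^\alpha$, $\theta=\delta^2=\eps^\alpha$ and $T=1$. We fix a nonzero Schwartz function $\varphi\ge0$ whose Fourier transform is supported in $\{|\xi|<1/2\}$, and take $\rho_0=\varphi$. We first show that a short burst of noise, small in $C^{0,\alpha/2}$, can produce arbitrary growth in the limit equation.

\begin{lemma}\label{burst}
Let $b\in(0,1)$ and $\eta,M>0$. There is a smooth function $Z(t,x)$, which is a trigonometric polynomial in $x_1$ and is supported in $0<t<b$, such that
$$\sup_t|Z(t)|_{\alpha/2}\le\eta,\qquad\big(\Phi(Z(\cdot-u))(1),\varphi\big)\ge M\quad\text{for all }u\in[0,1-b].$$
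\end{lemma}
\begin{proof}
Fix a nonzero real function $\chi\in C_c^\infty(0,b)$, and set
$$Z=c\,\chi(t)\sum_{N\in\{3,3^2,\dots,3^n\}}N^{-\alpha/2}\sin(Nx_1+N^\alpha t).$$
Since $0<\alpha/2<1$, we have $\sum_NN^{-\alpha/2}\min(2,N|y|)\lesssim\min(1,|y|)^{\alpha/2}$, uniformly in $n$. So the first property holds for some $c>0$ independent of $n$.

Expand $e^{A_1}$ in \eqref{FKlim}, for the path $\tilde Z=Z(\cdot-u)$. The term of order $i$ equals
$$\int_{0<t_1<\dots<t_i<1}\big(S(1-t_i)\,\partial_t\tilde Z(t_i)\,S(t_i-t_{i-1})\cdots\partial_t\tilde Z(t_1)\,S(t_1)\varphi,\varphi\big)\,\dd t_1\cdots\dd t_i .$$
Each factor $\partial_t\tilde Z$ shifts the spectrum by odd multiples of the first basis vector $e_1$. By the support condition on $\hat\varphi$, the terms of odd order vanish. The terms of even order are nonnegative, since they are the integrals of $\varphi(X_0)A_1^i\varphi(X_1)/i!$. It is therefore enough to make the term of order $2$ large.

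Only opposite frequencies contribute to this term. Put $\chi_N=\chi-iN^{-\alpha}\chi'$, where now $i=\sqrt{-1}$. Then
$$\partial_tZ=c\sum_NN^{\alpha/2}\,\mathrm{Re}\big(\chi_N(t)e^{i(Nx_1+N^\alpha t)}\big),$$
and the term of order $2$ is $c^2\sum_Nq_N$, where
$$q_N=\frac12\,\mathrm{Re}\iint_{s<t}N^\alpha e^{-iN^\alpha(t-s)}\,\overline{\chi_N(t)}\,\chi_N(s)\int e^{-\kappa(t-s)|\xi+Ne_1|^\alpha-\kappa(1-t+s)|\xi|^\alpha}|\hat\varphi|^2\,\dd\xi\,\dd s\,\dd t .$$
(In this formula the bar denotes complex conjugation.) The quantity $q_N$ does not depend on $u$. The substitution $t-s=N^{-\alpha}s'$ and dominated convergence give
$$q_N\underset{N\to\infty}{\longrightarrow}\frac{\kappa}{2(1+\kappa^2)}\,(S(1)\varphi,\varphi)\int\chi^2\dd t>0 .$$
It suffices to take $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For $n\ge1$, let $b_n=2^{-n}$. Let $Z_n$ be given by Lemma \ref{burst} with $b=b_n$, $\eta=b_n^2$ and $M=n+1$, and extend it $1$-periodically in time. Let $u_1,u_2,\dots$ be independent and uniform on $[0,1]$. For numbers $\theta_n=\eps_n^\alpha$ to be chosen, define
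$$m=\sum_{n\ge1}m_n,\qquad m_n(s,x)=\theta_n^{1/2}\,(\partial_tZ_n)(\theta_ns+u_n,x).$$
The contribution of $m_n$ to $\zeta^\eps$ is
\begin{equation}\label{zn}
\zeta_n^\eps(t)=(\theta/\theta_n)^{1/2}\big(Z_n(\theta_nt/\theta+u_n)-Z_n(u_n)\big).
\end{equation}

\emph{Choice of the scales.} Put $\theta_0=1$. We choose $\theta_n\le\theta_{n-1}/2$ inductively, so that:
\begin{enumerate}
\item[(i)] $m_n$ and its derivatives of order at most $n$ are bounded by $2^{-n}\theta_{n-1}^{1/2}$;
\item[(ii)] $\theta_1,\dots,\theta_n$ are rationally independent;
\item[(iii)] for all $u_1,\dots,u_n$ with $u_n\ge b_n$, the solution with $\eps=\eps_n$ driven by $m_1+\dots+m_n$ satisfies $(\rho^{\eps_n}(1),\varphi)\ge n$.
\end{enumerate}
Condition (i) holds for all small $\theta_n$, and (ii) excludes countably many values. Let us check that (iii) also holds for all small $\theta_n$. Let $\eps=\eps_n\to0$, with $\theta_1,\dots,\theta_{n-1}$ fixed. By \eqref{zn}, $\zeta_j^\eps\to0$ in $C([0,1];C^{0,1})$ for $j<n$, uniformly in $u_j$. For $u_n\geq b_n$, the path $\zeta_n^\eps$ is the burst of Lemma \ref{burst} shifted by $u=1-u_n$. Also $\var(\zeta_1^\eps+\dots+\zeta^\eps_n)\to0$ uniformly. We apply Proposition \ref{pathwise}, in setting (a) with $\beta=1$, along any convergent sequence of phases. It shows that $(\rho^{\eps_n}(1),\varphi)$ has a limit at least equal to $n+1$. Compactness of the set of phases gives (iii).

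By (i), $m$ is smooth, and it is bounded together with each of its derivatives. It is centred. It is a function of a linear flow on the infinite torus, so it is stationary, and by (ii) it is ergodic.

\emph{The invariance principle.} By the Borel--Cantelli lemma, almost surely $b_n<u_n<1-b_n$ for all large $n$. Take such an $n$, and any $\eps$. If $\theta_n/\theta<b_n$, then $\zeta_n^\eps=0$ on $[0,1]$, because the burst is not reached. Otherwise, \eqref{zn} gives
$$\sup_t|\zeta_n^\eps(t)|_{\alpha/2}\le2b_n^{-1/2}b_n^2 .$$
This bound is summable in $n$ and independent of $\eps$. For each fixed $n$, $\zeta_n^\eps\to0$ as $\eps\to0$. Hence $\zeta^\eps\to0$ almost surely in $C([0,1];C^{0,\alpha/2})$.

\emph{Blow-up.} For $\eps=\eps_n$, (i) shows that the fields $m_j$ with $j>n$ contribute at most $\sum_{j>n}2^{-j}\le1$ to $|\dot\zeta^\eps|$. Since $\varphi\ge0$, \eqref{FK} and (iii) give $(\rho^{\eps_n}(1),\varphi)\ge n/e$ for all large $n$, almost surely.
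\end{proof}

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{tail}]
Let $\Theta(\eps)=\sum_{i=1}^d\lambda(\eps e_i)$, where $(e_i)$ is the canonical basis. This function is bounded, nondecreasing, and comparable to $\int\min(1,\eps|\ell|)^2\dd\mu$. By \eqref{symbol}, $\Theta(\eps)/\theta$ has a positive limit. This settles the case $\beta=1$.

If $\beta<1$, pick $\alpha<\alpha'<2\beta$. Since $\Theta(2\eps)/\Theta(\eps)\to2^\alpha$, we have $\Theta(2\eps)\le2^{\alpha'}\Theta(\eps)$ for $\eps\le\eps_0$. We iterate this inequality until the argument exceeds $\eps_0$, and then use $\Theta\le d\lesssim\Theta(\eps_0)$. This gives $\Theta(2^j\eps)\lesssim2^{j\alpha'}\Theta(\eps)$ for all $j\ge0$. Finally,
$$\min(1,y)^{2\beta}\lesssim\sum_{j\ge0}2^{-2\beta j}\min(1,2^jy)^2\qquad(y\geq0),$$
so that $\int\varpi^2\dd\mu\lesssim\sum_j2^{-2\beta j}\Theta(2^j\eps)\lesssim\theta$.
\end{proof}

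\begin{proof}[Proof of Lemma \ref{aver}]
The energy identity holds for almost every fixed $v$, and we integrate it against $F$. Next, extend $g$ to all times by solving $\cD g=-\nu g$ for $t>t_1$ and $\cD g=\nu g$ for $t<t_0$. On these half-lines $|G|=|g|$. The integral of $\|g\|_\mu^2$ over them is $\frac\theta2\|g(t_1)\|^2$ and $\frac\theta2\|g(t_0)\|^2$ respectively.

Take the Fourier transform in $(t,x)$, with dual variables $(\omega,\xi)$, and put $z(v)=(\theta\omega+\eps\xi\cdot v)/\nu$. The equation reads $iz\,\widehat{\bar g}=\widehat G-iz\,\widehat{g^\perp}$, whence
$$\frac{z^2}{1+z^2}\,|\widehat{\bar g}|^2\le|\widehat G|^2+|\widehat{g^\perp}|^2 .$$
At least one of $|z(v)|$ and $|z(-v)|$ is $\ge|\eps\xi\cdot\ell|$. Since $\mu$ is even, it follows that $\int z^2(1+z^2)^{-1}\dd\mu\ge\lambda(\eps\xi)/2$. Integrating in $v$, $\omega$ and $\xi$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
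\emph{Step 1: a single frequency.} The argument is the moment method of \cite{mellet}, applied to the resolvent. In Fourier variables, $S^\eps$ acts through the semigroups $S^\eps_\xi$ of the equations $\theta\partial_tu+i\eps\xi\cdot v\,u=\nu(Pu-u)$. They contract $L^2(F\dd v)$ and $L^\infty$, and $S^\eps_\xi(t)^*=S^\eps_{-\xi}(t)$. We claim that, for each $R$,
\begin{equation}\tag{A.1}\label{fibre}
\sup_{t\le T,\,|\xi|\le R}\big\|S_\xi^\eps(t)1-e^{-t\psi(\xi)}\big\|_{L^2(F\dd v)}\to0 .
\end{equation}
By compactness, it suffices to consider frequencies $\xi_\eps\to\xi$. Let $u=\int_0^\infty e^{-t}S^\eps_{\xi_\eps}(t)1\,\dd t$ and $y=\eps\xi_\eps\cdot\ell$. Then $|u|\le1$ and
$$\theta(u-1)+\nu(1+iy)u=\nu Pu .$$
Multiply by the complex conjugate of $u$, take real parts and integrate against $F$. By \eqref{gap}, $c_0\int|u^\perp|^2\dd\mu\le\theta$, and then $\sup_v|Pu^\perp|\lesssim\theta^{1/2}$. As $u$ is bounded and $F\dd v\ll\mu$, we also have $u^\perp\to0$ in $L^2(F\dd v)$.

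Now divide the equation by $1+iy$ and integrate against $F$. Since $\mu$ is even,
$$\theta\int\frac{u-1}{1+iy}\,F\,\dd v=-\lambda(\eps\xi_\eps)\,\bar u-\int\frac{iy+y^2}{1+y^2}\,Pu^\perp\dd\mu .$$
The last integral is $o(\theta)$ in both cases of \eqref{either}. If $p$ is even in $v$, the odd part of the integrand drops out, and the rest is $O(\theta^{3/2})$. If $\eps^2=o(\theta)$, then Lemma \ref{tail} gives, for every $R'$,
$$\int\min(1,\eps|\ell|)\,\dd\mu\lesssim\eps R'+\mu(|\ell|>R')^{1/2}\theta^{1/2},$$
so that this quantity is $o(\theta^{1/2})$.

It follows that $\bar u-1+\psi(\xi)\bar u\to0$, and hence $u\to(1+\psi(\xi))^{-1}$ in $L^2(F\dd v)$. The generator of $S^\eps_{\xi_\eps}$ maps $u$ to $u-1$. Therefore, in the norm of $L^2(F\dd v)$,
$$\|S^\eps_{\xi_\eps}(t)u-e^{-t\psi(\xi)}u\|\le t\,\|u-1+\psi(\xi)u\|\to0,$$
which proves \eqref{fibre}.

By Plancherel's formula, \eqref{fibre} gives the first assertion of the proposition. By duality and $\langle I^\eps(0)\rangle\to0$, it also gives
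\begin{equation}\tag{A.2}\label{low}
\sup_{t\le T}\|\one_{\{|D|\le R\}}\langle I^\eps(t)\rangle\|\to0\qquad\text{for each }R .
\end{equation}
The second assertion follows. So does the last one: $S^\eps$ commutes with $\one_{\{|D|>R\}}$, and the high frequencies of a convergent family are uniformly small.

\emph{Step 2: decay of the layer.} Write $I=I^\eps$. By Lemma \ref{aver} with $G=PI^\perp-I^\perp$, together with \eqref{gap} and \eqref{mean}, the norm $\|I(t)\|$ is nonincreasing, and
$$\int_0^T\big(\|I^\perp\|_\mu^2+\cE(\bar I)\big)\dd t\lesssim\theta,\qquad\int_0^T\|I\|_\mu^2\,\dd t\lesssim1 .$$
For each $v$, \eqref{mild} then gives $\|I(\cdot,\cdot,v)\|_{L^2((0,T)\times\R^d)}\lesssim\|I(0,\cdot,v)\|_{L^2_x}+1$. Separating the velocities with $\nu\ge\eta$ from the others, we get
$$\int_0^T\|I^\perp\|^2\dd t\lesssim\frac\theta\eta+\|\one_{\{\nu<\eta\}}I(0)\|^2+\int_{\{\nu<\eta\}}F\,\dd v .$$
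By \eqref{data}, $I^\perp\to0$ in $L^2(0,T;H)$. In particular $\bar I-\langle I\rangle\to0$ in that space, and \eqref{low} controls the frequencies $|\xi|\le R$ of $\bar I$.

The function $\lambda$ is nondecreasing along rays. So \eqref{symbol} yields $\lambda(\eps\xi)\gtrsim\theta R^\alpha$ for all $|\xi|\ge R$, once $\eps$ is small enough in terms of $R$. The bound on $\cE(\bar I)$ now gives
$$\limsup_{\eps\to0}\int_0^T\|I\|^2\dd t\lesssim R^{-\alpha}\qquad\text{for every }R .$$
Thus $I\to0$ in $L^2(0,T;H)$. By monotonicity, $\|I(t)\|\to0$ for each $t>0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BT} B. Bercu and A. Touati, Exponential inequalities for self-normalized martingales with applications, \emph{Ann. Appl. Probab.} 18 (2008).
\bibitem{BC} L. Bertini and N. Cancrini, The stochastic heat equation: Feynman--Kac formula and intermittence, \emph{J. Stat. Phys.} 78 (1995).
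\bibitem{bill} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.
\bibitem{BM} E. Bouin and C. Mouhot, Quantitative fluid approximation in transport theory: a unified approach, arXiv:2011.07836.
\bibitem{BR} C.-E. Br\'ehier and S. Rakotonirina-Ricquebourg, Asymptotic behavior of a class of multiple time scales stochastic kinetic equations, arXiv:2106.06417.
\bibitem{CMT} J. A. Ca\~nizo, S. Mischler and N. Tassi, Self-similarity and diffusive limits for linear kinetic equations: a Wild sum approach, arXiv:2605.24685.
\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.
\bibitem{davies} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987).
\bibitem{DV} A. Debussche and J. Vovelle, Diffusion limit for a stochastic kinetic problem, \emph{Commun. Pure Appl. Anal.} 11 (2012); arXiv:1103.2664.
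\bibitem{DM} S. De Moor, Fractional diffusion limit for a stochastic kinetic equation, arXiv:1311.4743.
\bibitem{doss} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, \emph{Ann. Inst. H. Poincar\'e B} 13 (1977).
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988).
\bibitem{gordin} M. I. Gordin, The central limit theorem for stationary processes, \emph{Dokl. Akad. Nauk SSSR} 188 (1969).
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{mellet} A. Mellet, Fractional diffusion limit for collisional kinetic equations: a moments method, \emph{Indiana Univ. Math. J.} 59 (2010), 1333--1360.
\bibitem{MMM} A. Mellet, S. Mischler and C. Mouhot, Fractional diffusion limit for collisional kinetic equations, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 493--525.
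\bibitem{RR} S. Rakotonirina-Ricquebourg, Diffusion limit for a stochastic kinetic problem with unbounded driving process, arXiv:2009.10406.
\bibitem{suss} H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, \emph{Ann. Probab.} 6 (1978).
\bibitem{suss2} H. J. Sussmann, Limits of the Wong--Zakai type with a modified drift term, in \emph{Stochastic Analysis}, Academic Press, 1991.
\end{thebibliography}
\end{document}
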